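\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of local rigidity for periodic GIETs]{A short proof of local rigidity for periodic generalised interval exchange transformations}
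\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ghazouani's local rigidity theorem. If $T_0$ is a periodic interval exchange transformation on $d$ intervals, of genus $g$ and with hyperbolic Rauzy matrix, then its local $\cC^1$-conjugacy class is a $\cC^1$-submanifold of codimension $(d-1)+(g-1)$ among $\cC^3$ generalised interval exchange transformations of zero total non-linearity. No non-linear map is renormalised in the proof. We show that the cohomological equation over $T_0$ loses only one derivative, and then obtain the conjugacy and the submanifold from the contraction principle and the implicit function theorem. The same argument shows that the conjugacy is of class $\cC^{1+\alpha}$.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions in dynamics is whether a small perturbation of a quasi-periodic system is the same system written in other coordinates. For a Diophantine rotation of the circle and a smooth perturbation, this is so as soon as the rotation number is unchanged. Herman \cite{H1} showed that for almost every rotation number this local result follows from an ordinary fixed point theorem.

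On surfaces of higher genus, rotations are replaced by interval exchange transformations (IETs), and circle diffeomorphisms by generalised interval exchange transformations (GIETs). Forni \cite{Fo} discovered that the linearised problem then has further obstructions. Marmi, Moussa and Yoccoz \cite[Problem 1]{MMY2} conjectured that the local $\cC^1$-conjugacy class of a typical IET is a submanifold, and predicted its codimension. Ghazouani \cite{Gh} proved the corresponding statement for periodic IETs, by a detailed study of renormalisation in the space of GIETs. In this article we show that his theorem also follows from an ordinary fixed point theorem.

\medskip
\paragraph*{\bf Main result}
Let $\cX_0$ be the Banach manifold of $\cC^3$-GIETs which have the same permutation as $T_0$ and zero total non-linearity. The definitions are recalled in Section~\ref{giet}.

\begin{thm}[Ghazouani]\label{main}
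Let $T_0$ be a periodic IET on $d$ intervals, of genus $g$, whose Rauzy matrix is hyperbolic. There is a neighbourhood $\cW$ of $T_0$ in $\cX_0$ such that
\[
\cK=\big\{T\in\cW \ :\ T=h\circ T_0\circ h^{-1}\text{ for a $\cC^1$-diffeomorphism $h$ with }\|\log \D h\|_\infty\le1\big\}
\]
is a $\cC^1$-submanifold of $\cX_0$ of codimension $(d-1)+(g-1)$. Moreover, there are $\alpha,C>0$ such that for $T\in\cK$ the map $h$ is of class $\cC^{1+\alpha}$ and $\|\log\D h\|_{\cC^\alpha}\le C\|\log \D T\|_{\cC^2}$.
\end{thm}

This is Theorem 1 of \cite{Gh}, with the neighbourhood of $T_0$ in which it is proved there made explicit. The last estimate shows that the meaning given to ``$h$ is $\cC^1$-close to the identity'' does not matter: the bound $1$ can be replaced by any smaller positive number, after shrinking $\cW$.

\medskip
\paragraph*{\bf The cohomological equation}
If $T\circ h=h\circ T_0$, then $u=\log\D h$ satisfies
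\begin{equation}\label{basic}
u\circ T_0-u=(\log \D T)\circ h .
\end{equation}
The right-hand side has one more derivative than $u$. So if the linear equation $u\circ T_0-u=\varphi$ can be solved with a loss of only one derivative, then \eqref{basic} is a fixed point problem without any loss.

The next theorem provides such a solution. In it, $\cH$ is the space of piecewise $H^1$ functions with $\int\D\varphi=0$. The space $\cB$ consists of the functions of mean zero whose martingale differences along the dynamical partitions have square-summable uniform norms. Finally $\Gamma^+$ is the unstable space of the Rauzy matrix, a $g$-dimensional space of piecewise constant functions.

\begin{thm}\label{linear}
Let $T_0$ be as in Theorem~\ref{main}. There exist $\alpha\in(0,1)$, $C>0$ and bounded linear operators $L_0:\cH\to\cB$ and $L_1:\cH\to\Gamma^+$ with the following properties.
\begin{enumerate}[(a)]
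\item $L_1\varphi=\varphi$ for all $\varphi\in\Gamma^+$.
\item If $\varphi\in\cH$ equals $u\circ T_0-u$, with $u$ continuous on $[0,1]$ and of mean zero, then $L_0\varphi=u$ and $L_1\varphi=0$.
\item If $\varphi\in\cH$ is piecewise $\cC^{1+\alpha}$, then $u=L_0\varphi$ is $\alpha$-H\"older on $[0,1]$, and
\[
u\circ T_0-u=\varphi-L_1\varphi,\qquad \|u\|_{\cC^\alpha}\le C\|\varphi\|_{\cC^{1+\alpha}} .
\]
\end{enumerate}
\end{thm}

\medskip
\paragraph*{\bf Previous work}
The proof in \cite{Gh} has to cope with a renormalisation operator which is not differentiable. It proceeds through distortion bounds up to order three, invariant cones, a pre-stable manifold, and convergence successively to M\"obius maps, to affine maps and to $T_0$. It then uses fine grids and the theorem of Marmi and Yoccoz \cite{MY} to show that the manifold is $\cC^1$. None of these steps is needed here. We use only the basic combinatorics of Rauzy--Veech induction, listed in \S\ref{partitions}, and textbook analysis. On the other hand, we do not reprove the hyperbolicity of renormalisation, which is the tool of \cite{Gh}.

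Ghazouani and Ulcigrai \cite{GU1,GU2} have carried the renormalisation method further, to global rigidity in genus two and to the regularity of conjugacies. Goncharuk, Gorbovickis and Yampolsky \cite{GGY} recently gave a shorter construction of conjugacy classes as submanifolds for \emph{analytic} GIETs, with more general combinatorics. They use estimates from \cite{Gh,GU1} and the analyticity of the renormalisation operator, which is not available in class $\cC^3$. We know of no earlier proof of Theorem~\ref{main} other than that of \cite{Gh}.

The closest work in method is that of Marmi, Moussa and Yoccoz \cite{MMY2}. They adapt Herman's fixed point argument, based on the Schwarzian derivative, to $\cC^r$-conjugacies of $\cC^{r+3}$ maps with $r\ge2$. Equation \eqref{basic} is used in the last section of \cite{Gh}, once the conjugacy has been constructed.

Several ideas behind Theorem~\ref{linear} are also borrowed. For rotations of constant type, the use of spaces in which only one derivative is lost is due to Herman \cite{H2}. The bound $\cH\to\cB$ is modelled on Y.~Meyer's lemma that, over such rotations, $H^1$ data have solutions in BMO. Martingales along dynamical partitions, and the square-summable estimates they give, come from Katznelson and Ornstein \cite{KO}; see \cite{CDB} for GIETs of genus one. The Markov chain argument of Lemma~\ref{mixing} is in the spirit of Sinai and Khanin \cite{SK}. Special Birkhoff sums and their correction by a piecewise constant function are taken from \cite{MMY1}; see \cite{CF} for periodic IETs. Deducing continuity from the absence of connections is an idea of \cite{MMY2}. H\"older solutions, with a further loss in the exponent, were obtained in \cite{MY}; see also \cite{FGL} for the self-similar case.

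\medskip
\paragraph*{\bf Strategy of the proof}
\begin{enumerate}
\item The special Birkhoff sum of level $n$ of $\varphi-L_1\varphi$ is controlled by the martingale differences of $\D\varphi$ of levels close to $n$ (Section~\ref{estimates}).
\item In turn, the martingale difference of level $k$ of the solution is controlled by the special Birkhoff sums of levels close to $k$. Applied to square-summable sequences, this gives the bound $\cH\to\cB$. Applied to geometric sequences, it gives the H\"older bound (Section~\ref{solving}).
\item The fixed point problem \eqref{basic} is of class $\cC^1$ on $\cB$ and contracting near $0$. It preserves a ball of H\"older functions, so its solution defines a diffeomorphism. This diffeomorphism is a conjugacy exactly when finitely many equations hold, and these equations define $\cK$ (Section~\ref{rigidity}).
\end{enumerate}

\section{Generalised interval exchange transformations}\label{giet}

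\subsection{Basic definitions}

Fix an irreducible permutation $\sigma$ of $d\ge2$ symbols.

\begin{definition}
A $\cC^r$-GIET is a bijection $T$ of $[0,1)$, together with a partition into intervals $J_1<\dots<J_d$ of the form $[a,b)$, such that each $T|_{J_j}$ extends to an increasing $\cC^r$-diffeomorphism between closed intervals and the images $T(J_j)$ lie in the order given by $\sigma$. It is an IET if its branches are translations. For $r\ge2$, its total non-linearity is $\int_0^1\D\log\D T$.
\end{definition}

Derivatives are always taken branch by branch. We denote by $I_1,\dots,I_d$ the intervals of $T_0$. A conjugacy between $T_0$ and $T$ is an increasing homeomorphism $h$ of $[0,1]$ with $T\circ h=h\circ T_0$ and $h(I_j)=J_j$. (When $d=2g$, as will be the case, the last condition is automatic, because all $d-1$ division points are discontinuities.)

A function is \emph{piecewise} $\cC^r$ if its restriction to each $I_j$ extends to a $\cC^r$ function on $\overline{I_j}$. The norms $\|\cdot\|_{\cC^2}$ and $\|\cdot\|_{\cC^{1+\alpha}}$ are maxima over the branches, whereas $\|\cdot\|_{\cC^\alpha}$ is the H\"older norm on the whole of $[0,1]$. We write $\|\cdot\|_p$ for the $L^p$ norm. The letters $C>0$ and $\theta\in(0,1)$ denote constants which depend only on $T_0$ and may increase from one line to the next.

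\subsection{The moduli space and coordinates}

As in \cite{Gh}, the manifold structure on the set of $\cC^3$-GIETs is given by the lengths $\lambda_j=|J_j|$ and $\lambda'_j=|T(J_j)|$, and by the branches of $T$ rescaled to diffeomorphisms $\phi_j$ of $[0,1]$. We use the following equivalent coordinates.

Let $\Lambda=\{\lambda\in\R_{>0}^d:\sum\lambda_j=1\}$. For $\lambda\in\Lambda$, let $\ell_\lambda$ be the increasing homeomorphism of $[0,1]$ which maps each $I_j$ affinely onto an interval of length $\lambda_j$. To $T$ we associate
\[
(\lambda,f),\qquad f=(\log\D T)\circ\ell_\lambda .
\]
If $I_j$ is rescaled to $[0,1]$, then $f|_{I_j}$ becomes $\log(\lambda_j'/\lambda_j)+\log\D\phi_j$. Conversely, $\phi_j$ is the normalised primitive of $e^f$ on $I_j$, and $\lambda_j'=\lambda_j|I_j|^{-1}\int_{I_j}e^f$. These formulae are smooth in both directions, and the only constraint on $(\lambda,f)$ is $\sum\lambda'_j=1$. The total non-linearity of $T$ is $\int\D f$.

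Let $\cF$ be the Banach space of piecewise $\cC^2$ functions with $\int\D f=0$. We have identified $\cX_0$ with
\begin{equation}\label{hyper}
\Big\{(\lambda,f)\in\Lambda\times\cF\ :\ \sum_j\frac{\lambda_j}{|I_j|}\int_{I_j}e^f=1\Big\}.
\end{equation}
This is a smooth hypersurface, since adding a constant $c$ to $f$ multiplies the sum by $e^c$. The map $T_0$ has coordinates $(\lambda^0,0)$, where $\lambda^0_j=|I_j|$.

\subsection{Dynamical partitions}\label{partitions}

The IET $T_0$ is \emph{periodic} if it is recovered, up to scale, after finitely many steps of Rauzy--Veech induction. There is then $\tau\in(0,1)$ such that, for all $n\ge0$, the first return map of $T_0$ to $[0,\tau^n)$ is $\tau^nx\mapsto\tau^nT_0x$. We use the following standard facts, for which we refer to \cite{Vi,Yo}.

\begin{enumerate}[(P1)]
\item The return time is a constant $q_n^j$ on $\tau^nI_j$. The sets $T_0^i(\tau^nI_j)$, $0\le i<q_n^j$, are translates of $\tau^nI_j$, called the \emph{floors} of the $j$-th \emph{tower} of level $n$. The floors of the $d$ towers form a partition $\cP_n$ of $[0,1)$, and $\cP_0=\{I_1,\dots,I_d\}$. The partition $\cP_{n+1}$ refines $\cP_n$: its floors are the intervals $T_0^i(\tau^nK)$ with $K\in\cP_1$, $K\subset I_j$ and $0\le i<q_n^j$.

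\item The map $T_0$ has no periodic orbit and no connection. The latter means the following. Call \emph{top singularities} the endpoints in $(0,1)$ of the intervals $I_j$, and \emph{bottom singularities} those of the intervals $T_0(I_j)$. Then no iterate $T_0^m$, $m\ge0$, sends a bottom singularity to a top singularity.

\item Let $A_{ji}$ be the number of floors of the $j$-th tower of level $1$ which lie in $I_i$. The matrix $A$ is the \emph{Rauzy matrix}. After replacing the period by a multiple, as we do, its entries are positive. Its spectrum consists of $d-2g$ roots of unity and of the eigenvalues of a symplectic matrix of size $2g$.
\end{enumerate}

We assume that $A$ is \emph{hyperbolic}, that is, it has no eigenvalue of modulus $1$. Identify $\R^d$ with the space $\Gamma$ of functions which are constant on each $I_j$. By (P3) we have $d=2g$, and $\Gamma=\Gamma^+\oplus\Gamma^-$, where the unstable space $\Gamma^+$ and the stable space $\Gamma^-$ of $A$ both have dimension $g$.

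The floors of $\cP_n$ have length between $C^{-1}\tau^n$ and $\tau^n$. Since they are disjoint, $q_n^j\le C\tau^{-n}$. The rescaled \emph{special Birkhoff sums} of a function $\varphi$ are
\[
S^n\varphi(x)=\sum_{0\le i<q_n^j}\varphi\big(T_0^i(\tau^nx)\big),\qquad x\in I_j .
\]
By self-similarity, $S^n$ is the $n$-th power of $S=S^1$. On $\Gamma$ the operator $S$ acts by the matrix $A$.

\subsection{Function spaces}

For $k\ge0$, let $E_kw$ be the function which on each floor of $\cP_k$ equals the mean of $w$ on that floor. Put $E_{-1}w=\int w$ and $\Delta_k=E_k-E_{k-1}$. The $\Delta_k$, $k\ge0$, are mutually orthogonal projections of $L^2$, and $w=\int w+\sum_k\Delta_kw$ in $L^2$. For $k\ge1$,
\begin{equation}\label{osc}
\|\Delta_kw\|_\infty\le\max_{K\in\cP_{k-1}}\operatorname{osc}_Kw ,
\end{equation}
where $\operatorname{osc}=\sup-\inf$.

\begin{definition}
The space $\cH$ consists of the functions $\varphi$ which are absolutely continuous on each $I_j$, with $\D\varphi\in L^2$ and $\int\D\varphi=0$. The space $\cB$ consists of the $u\in L^2$ with $\int u=0$ and $\|u\|_\cB<\infty$. The norms are
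\[
\|\varphi\|_\cH=\|\varphi\|_\infty+\|\D\varphi\|_2,\qquad \|u\|_\cB=\Big(\sum_{k\ge0}\|\Delta_ku\|_\infty^2\Big)^{1/2}.
\]
\end{definition}

Both are Banach spaces; $\cB$ is an $\ell^2$-sum of finite-dimensional spaces. We have $\|u\|_2\le\|u\|_\cB$.

\section{Estimates}\label{estimates}

For non-negative sequences indexed by $n\ge0$, we write $b\prec a$ if
\[
b_n\le C\sum_{k\ge0}\theta^{|n-k|}a_k\qquad\text{for all }n .
\]
This relation is transitive, at the cost of increasing $C$ and $\theta$. It has two elementary consequences:
\begin{equation}\label{young}
\|b\|_{\ell^2}\le C\|a\|_{\ell^2},\qquad\qquad \sup_n\rho^{-n}b_n\le C_\rho\sup_n\rho^{-n}a_n\quad\text{if }\theta<\rho<1 .
\end{equation}
The first is Young's convolution inequality, and the second is the summation of two geometric series.

In this section and the next we fix $\varphi\in\cH$ and set
\[
a_0=\|\varphi\|_\infty+\|\Delta_0\D\varphi\|_2,\qquad a_k=\|\Delta_k\D\varphi\|_2\quad(k\ge1).
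\]
By orthogonality, $\|a\|_{\ell^2}\le\|\varphi\|_\cH$.

\subsection{Equidistribution of towers}

We say that a function $w$ is \emph{vertical at level $n$} if $w(T_0z)=w(z)$ whenever $T_0z\notin[0,\tau^n)$. In other words, $w$ does not change as one climbs a tower of level $n$. Such a function is also vertical at every level $k\le n$.

\begin{lemma}\label{mixing}
If $w$ is bounded, measurable and vertical at level $n$, then $\|\Delta_kw\|_\infty\le2\theta^{n-k}\|w\|_\infty$ for $0\le k\le n$.
\end{lemma}

\begin{proof}
For $k\le n$, the function $w$ has the same mean $m_k^i$ on all floors of the $i$-th tower of level $k$. The base $\tau^kI_i$ of this tower contains $A_{ji}$ floors of the $j$-th tower of level $k+1$. Hence, for $k<n$,
\[
m^i_k=\sum_jQ_{ij}\,m^j_{k+1},\qquad Q_{ij}=\tau A_{ji}\frac{|I_j|}{|I_i|}.
\]
The matrix $Q$ is stochastic and has positive entries, so it contracts the oscillation of vectors by a factor $\theta<1$. Therefore $\operatorname{osc}E_kw\le2\theta^{n-k}\|w\|_\infty$. The values of $E_{k-1}w$ are averages of values of $E_kw$, so $\|\Delta_kw\|_\infty\le\operatorname{osc}E_kw$.
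\end{proof}

\subsection{Oscillation of special Birkhoff sums}

Let $[\psi]$ denote the supremum of $|\psi(y)-\psi(x)|/|y-x|^{1/4}$ over the pairs $x\ne y$ which lie in a common $I_j$.

\begin{lemma}\label{oscillation}
We have $\big([S^n\varphi]\big)_n\prec a$.
\end{lemma}

\begin{proof}
Let $x<y$ lie in $I_j$, and let $U$ be the union of the disjoint intervals $T_0^i([\tau^nx,\tau^ny])$, $0\le i<q_n^j$. Since $\D\varphi$ has mean zero,
\begin{equation}\label{pairing}
\big|S^n\varphi(y)-S^n\varphi(x)\big|=\Big|\int\one_U\,\D\varphi\Big|=\Big|\sum_{k\ge0}\int\Delta_k\one_U\cdot\Delta_k\D\varphi\Big|\le\sum_{k\ge0}\|\Delta_k\one_U\|_2\,a_k .
\end{equation}
We claim that $\|\Delta_k\one_U\|_2\le C\theta^{|n-k|}$. For $k\le n$ this follows from Lemma~\ref{mixing}, because $\one_U$ is vertical at level $n$. For $k>n$, the function $\Delta_k\one_U$ is bounded by $1$. It vanishes outside the floors of $\cP_{k-1}$ which contain an endpoint of one of the intervals forming $U$. These floors have total length at most $2q_n^j\tau^{k-1}\le C\tau^{k-n}$, which proves the claim.

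We also have $\|\Delta_k\one_U\|_2\le|U|^{1/2}\le C|y-x|^{1/2}$. The geometric mean of the two bounds is $C\theta^{|n-k|/2}|y-x|^{1/4}$, and we insert it in \eqref{pairing}.
\end{proof}

\subsection{The correction}

It remains to control the piecewise constant part of $S^n\varphi$. This is where hyperbolicity is used.

\begin{proposition}\label{correction}
There is a bounded linear operator $L_1:\cH\to\Gamma^+$, equal to the identity on $\Gamma^+$, such that for $\psi=\varphi-L_1\varphi$ the sequence
\[
b_n=\|S^n\psi\|_\infty+[S^n\psi]
\]
satisfies $b\prec a$.
\end{proposition}

\begin{proof}
Let $\gamma_n=E_0S^n\varphi\in\Gamma$, so that $\|S^n\varphi-\gamma_n\|_\infty\le[S^n\varphi]$. Put $\delta_0=\gamma_0$ and, for $n\ge1$,
\[
\delta_n=\gamma_n-A\gamma_{n-1}=E_0S\big(S^{n-1}\varphi-\gamma_{n-1}\big).
\]
Then $\|\delta_0\|_\infty\le a_0$ and $\|\delta_n\|_\infty\le C[S^{n-1}\varphi]$. By Lemma~\ref{oscillation}, $(\|\delta_n\|_\infty)_n\prec a$. Write $\delta_k=\delta_k^++\delta_k^-$ with $\delta_k^\pm\in\Gamma^\pm$, and define
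\[
L_1\varphi=\sum_{k\ge0}A^{-k}\delta_k^+ .
\]
This is a bounded linear operator. If $\varphi\in\Gamma^+$, then $\delta_0=\varphi$ and the other $\delta_k$ vanish, so $L_1\varphi=\varphi$. In general $\gamma_n=\sum_{k\le n}A^{n-k}\delta_k$, and therefore
\[
S^n\psi=(S^n\varphi-\gamma_n)+\sum_{k\le n}A^{n-k}\delta_k^--\sum_{k>n}A^{n-k}\delta_k^+ .
\]
In both sums the $k$-th term has norm at most $C\theta^{|n-k|}\|\delta_k\|_\infty$. Since $[S^n\psi]=[S^n\varphi]$, Lemma~\ref{oscillation} and transitivity give $b\prec a$.
\end{proof}

\section{Solving the cohomological equation}\label{solving}

In this section we prove Theorem~\ref{linear}. We keep the notation $\psi$ and $b_n$ of Proposition~\ref{correction}, which already gives (a).

\subsection{Construction of $L_0$}

We first solve the equation inside the towers of level $n$. Let $u_n$ be the unique function such that
\begin{equation}\label{un}
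u_n=0\ \text{ on }[0,\tau^n),\qquad u_n(T_0z)-u_n(z)=\psi(z)\ \text{ whenever }T_0z\notin[0,\tau^n).
\end{equation}
Thus $u_0=0$, and $w_n=u_{n+1}-u_n$ is vertical at level $n$.

\begin{lemma}\label{increments}
For all $k,n\ge0$ we have $\|w_n\|_\infty\le Cb_n$ and $\|\Delta_kw_n\|_\infty\le C\theta^{|n-k|}b_n$.
\end{lemma}

\begin{proof}
By (P1), a floor of $\cP_{n+1}$ consists of the points $z=T_0^i(\tau^ny)$, where $i$ is fixed and $y$ ranges over a floor $T_0^m(\tau I_j)$ of $\cP_1$. By verticality, $w_n(z)=w_n(\tau^ny)=u_{n+1}(\tau^ny)$. This is the sum of $\psi$ along the orbit which starts at $\tau^nT_0^{-m}y\in[0,\tau^{n+1})$ and stops just before $\tau^ny$. Cutting this orbit at its visits to $[0,\tau^n)$ gives
\[
w_n(z)=\sum_{l=1}^mS^n\psi(T_0^{-l}y).
\]
Here $m<q_1^j\le C$, and each $T_0^{-l}y$ ranges over a floor of $\cP_1$. Hence $\|w_n\|_\infty\le Cb_n$, and
\[
|w_n(z)-w_n(z')|\le Cb_n\big(\tau^{-n}|z-z'|\big)^{1/4}
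\]
for $z,z'$ in the same floor of $\cP_{n+1}$. Together with \eqref{osc}, this gives the bound on $\Delta_kw_n$ for $k\ge n+2$. For $k=n+1$ the bound follows from that on $\|w_n\|_\infty$, and for $k\le n$ it follows from Lemma~\ref{mixing}.
\end{proof}

By Lemma~\ref{increments} and Young's inequality,
\[
\Big\|\sum_{n=M}^N\Big(w_n-\int w_n\Big)\Big\|_\cB^2\le C\sum_{n=M}^Nb_n^2 .
\]
Also $\|b\|_{\ell^2}\le C\|\varphi\|_\cH$, by Proposition~\ref{correction} and \eqref{young}. So the limit
\[
L_0\varphi=\lim_{n\to\infty}\Big(u_n-\int u_n\Big)
\]
exists in $\cB$ and defines a bounded linear operator $L_0:\cH\to\cB$.

\subsection{Continuous coboundaries}

We prove (b). Suppose that $\varphi=u\circ T_0-u$, with $u$ continuous and of mean zero. The sums $S^n\varphi$ telescope, so they are uniformly bounded. The sequence $b$ is bounded too. Hence $A^nL_1\varphi=S^n\varphi-S^n\psi$ is bounded, and as $L_1\varphi\in\Gamma^+$ this forces $L_1\varphi=0$.

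Now $\psi=\varphi$, so $u-u_n$ is vertical at level $n$, and it equals $u$ on $[0,\tau^n)$. All its values therefore lie in $u([0,\tau^n))$. Thus $u_n\to u-u(0)$ uniformly, and $L_0\varphi=u$.

\subsection{H\"older regularity}

We prove (c). Choose $\alpha\in(0,1)$ so small that $\rho=\tau^\alpha$ exceeds the constants $\theta$ of Proposition~\ref{correction} and Lemma~\ref{increments}. By linearity we may assume $\|\varphi\|_{\cC^{1+\alpha}}\le1$. Then $a_k\le C\rho^k$ by \eqref{osc}, and $b_n\le C\rho^n$ by \eqref{young}. By Lemma~\ref{increments} and \eqref{young}, the functions $u_n$ converge uniformly to a function $v$ with
\begin{equation}\label{vbound}
\|v\|_\infty\le C,\qquad\|\Delta_kv\|_\infty\le C\rho^k ,
\end{equation}
and $L_0\varphi=v-\int v$.

Each $u_n$ is uniformly continuous on each floor of $\cP_n$. So $v$ is right-continuous, has left limits, and for every $\epsilon>0$ has only finitely many jumps of size larger than $\epsilon$. Letting $n\to\infty$ in \eqref{un} gives $v(T_0z)-v(z)=\psi(z)$ whenever $T_0z\ne0$. By right-continuity this holds for all $z$.

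We show that $v$ has no jumps. If $z$ is interior to some $I_j$, the equation shows that $v$ has the same jump at $z$ and at $T_0z$. Let $z\in(0,1)$. By (P2), either the forward orbit of $z$ avoids the top singularities, or its backward orbit avoids the bottom singularities. The jump of $v$ is constant along this half-orbit, which is infinite, so the jump is zero. Thus $v$ extends continuously to $[0,1]$.

Finally, \eqref{vbound} gives $\|v-E_nv\|_\infty\le C\rho^n$, so the oscillation of $v$ on a floor of $\cP_n$ is at most $C\tau^{\alpha n}$. If $\tau^{n+1}<|x-y|\le\tau^n$, the interval between $x$ and $y$ meets at most $C$ such floors. As $v$ is continuous, $|v(x)-v(y)|\le C|x-y|^\alpha$. This completes the proof of Theorem~\ref{linear}. \qed

\section{The rigidity theorem}\label{rigidity}

\subsection{The conjugacy equation}

For a function $u$ with $e^u\in L^2$, put
\[
h_u(x)=\frac{\int_0^xe^u}{\int_0^1e^u},\qquad\lambda(u)=\big(|h_u(I_j)|\big)_{1\le j\le d},\qquad\kappa_u=\ell_{\lambda(u)}^{-1}\circ h_u .
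\]
The homeomorphism $\kappa_u$ is absolutely continuous and maps each $I_j$ onto itself. For $f\in\cF$,
\begin{equation}\label{chain}
\D(f\circ\kappa_u)=(\D f\circ\kappa_u)\,\D\kappa_u,\qquad\D\kappa_u=\frac{|I_j|\,e^u}{\int_{I_j}e^u}\quad\text{on }I_j .
\end{equation}
In particular $\int\D(f\circ\kappa_u)=\int\D f=0$, so $f\circ\kappa_u\in\cH$. Since $\D f$ is Lipschitz on each $I_j$, \eqref{chain} also gives
\begin{align}
\|f\circ\kappa_u\|_\cH&\le C\|f\|_{\cC^2}\qquad\text{if }\|u\|_\infty\le2,\label{weak}\\
\|f\circ\kappa_u\|_{\cC^{1+\alpha}}&\le C\|f\|_{\cC^2}\qquad\text{if }\|u\|_{\cC^\alpha}\le1.\label{strong}
\end{align}

\begin{lemma}\label{conjugacy}
Let $(\lambda,f)\in\Lambda\times\cF$, and let $u$ be continuous on $[0,1]$. Then $h_u\circ T_0\circ h_u^{-1}$ is an element of $\cX_0$ with coordinates $(\lambda,f)$ if and only if
\begin{equation}\label{system}
\lambda=\lambda(u)\qquad\text{and}\qquad u\circ T_0-u=f\circ\kappa_u .
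\end{equation}
\end{lemma}

\begin{proof}
The map $T=h_u\circ T_0\circ h_u^{-1}$ is a $\cC^1$-GIET with permutation $\sigma$ and lengths $\lambda(u)$. By the chain rule,
\[
u\circ T_0-u=(\log\D T)\circ h_u=\big((\log\D T)\circ\ell_{\lambda(u)}\big)\circ\kappa_u .
\]
So \eqref{system} says exactly that $T$ has lengths $\lambda$ and that $(\log\D T)\circ\ell_\lambda=f$. As $f\in\cF$, this identity implies that $T$ is of class $\cC^3$ and has zero total non-linearity.
\end{proof}

\subsection{Differentiability}

\begin{lemma}\label{exp}
The map $u\mapsto e^u$ is of class $\cC^1$ from $\cB$ to $L^2$.
\end{lemma}

\begin{proof}
We recall the argument of Azuma and Hoeffding \cite{Az}. Let $c_k=\|\Delta_ku\|_\infty$. On $[-c_k,c_k]$ the exponential lies below its chord, and $E_{k-1}\Delta_ku=0$. Hence $E_{k-1}e^{\Delta_ku}\le\cosh c_k\le e^{c_k^2/2}$, and so $\int e^{E_ku}\le e^{c_k^2/2}\int e^{E_{k-1}u}$. By induction and Fatou's lemma,
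\[
\int e^u\le\exp\big(\|u\|_\cB^2/2\big).
\]
Applying this to $\pm8u$ shows that $\|e^{|u|}\|_8$ is bounded on bounded subsets of $\cB$. By homogeneity, $\|u\|_8\le C\|u\|_\cB$. For $u,v,w\in\cB$ we have, pointwise,
\[
|e^{u+v}-e^u-e^uv|\le|v|^2e^{|u|}e^{|v|},\qquad|(e^{u+v}-e^u)w|\le|v|\,|w|\,e^{|u|}e^{|v|}.
\]
Each right-hand side is a product of four $L^8$ functions. For $u,v$ in a bounded set, H\"older's inequality bounds their $L^2$ norms by $O(\|v\|_\cB^2)$ and $O(\|v\|_\cB\|w\|_\cB)$ respectively. So the derivative at $u$ is multiplication by $e^u$, and it depends continuously on $u$ in operator norm.
\end{proof}

\begin{lemma}\label{smooth}
The maps $u\mapsto\lambda(u)$, from $\cB$ to $\Lambda$, and $(f,u)\mapsto f\circ\kappa_u$, from $\cF\times\cB$ to $\cH$, are of class $\cC^1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{exp} and \eqref{chain}, $\lambda(u)$ and $\D\kappa_u\in L^2$ are $\cC^1$ functions of $u$. By integration, so is $\kappa_u\in\cC^0([0,1])$.

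Let $J=\overline{I_j}$, and extend each $\xi\in\cC^1(J)$ to $\R$ by its tangent lines at the endpoints. The composition map $(\xi,\kappa)\mapsto\xi\circ\kappa$ is of class $\cC^1$ from $\cC^1(J)\times\cC^0(J)$ to $\cC^0(J)$, with derivative
\[
(\dot\xi,\dot\kappa)\longmapsto\dot\xi\circ\kappa+(\D\xi\circ\kappa)\,\dot\kappa .
\]
Indeed, both the estimate of the remainder and the continuity of the derivative follow from the uniform continuity of $\D\xi$ and the bound $\|\dot\xi\circ\kappa-\dot\xi\circ\kappa'\|_\infty\le\|\D\dot\xi\|_\infty\|\kappa-\kappa'\|_\infty$.

Taking $\xi=f$ and $\xi=\D f$, we find that $f\circ\kappa_u$ and $\D f\circ\kappa_u$ are $\cC^1$ functions of $(f,u)$ with values in $L^\infty$. The product $L^\infty\times L^2\to L^2$ is bounded and bilinear. By \eqref{chain}, $\D(f\circ\kappa_u)\in L^2$ is therefore a $\cC^1$ function of $(f,u)$ as well.
\end{proof}

\subsection{The fixed point}

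Define
\[
\Phi:\cF\times\cB\to\cB,\qquad\Phi(f,u)=L_0(f\circ\kappa_u).
\]

\begin{proposition}\label{fixed}
There are an open ball $\cV\subset\cF$ centred at $0$ and a $\cC^1$ map $f\mapsto u_f$ from $\cV$ to $\cB$ such that, for all $f\in\cV$:
\begin{enumerate}[(i)]
\item $u_f=\Phi(f,u_f)$;
\item $u_f$ is $\alpha$-H\"older, and $\|u_f\|_{\cC^\alpha}\le C\|f\|_{\cC^2}\le1/2$;
\item if $u\in\cB$ satisfies $u=\Phi(f,u)$ and $\|u\|_\infty\le2$, then $u=u_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{smooth}, $\Phi$ is of class $\cC^1$. Since $\Phi(0,\cdot)=0$, there is $r>0$ such that $\|\partial_u\Phi(f,u)\|\le1/2$ when $\|f\|_{\cC^2}\le r$ and $\|u\|_\cB\le r$. For small $f$ we also have $\|\Phi(f,0)\|_\cB<r/2$. Then $\Phi(f,\cdot)$ is a contraction which maps the ball $B=\{\|u\|_\cB\le r\}$ into its interior. Let $u_f$ be its fixed point in $B$. As $\mathrm{Id}-\partial_u\Phi$ is invertible, the implicit function theorem shows that $f\mapsto u_f$ is of class $\cC^1$.

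By \eqref{strong} and Theorem~\ref{linear}(c), if $\|u\|_{\cC^\alpha}\le1$ then $\|\Phi(f,u)\|_{\cC^\alpha}\le C\|f\|_{\cC^2}$, which is at most $1/2$ for small $f$. By induction, all the iterates of $0$ under $\Phi(f,\cdot)$ satisfy this bound. They converge to $u_f$ in $L^2$, so (ii) follows from the Arzel\`a--Ascoli theorem.

If $u$ is as in (iii), then $\|u\|_\cB\le C\|f\|_{\cC^2}$ by \eqref{weak}. For small $f$ this puts $u$ in $B$, and so $u=u_f$.
\end{proof}

\subsection{The submanifold $\cK$}

We now prove Theorem~\ref{main}. Let $\R^d_0$ be the hyperplane of vectors whose coordinates sum to zero. Consider the $\cC^1$ map
\[
\Psi:\Lambda\times\cV\to\R^d_0\times\Gamma^+,\qquad\Psi(\lambda,f)=\big(\lambda-\lambda(u_f),\ L_1(f\circ\kappa_{u_f})\big).
\]
We claim that its zeros are exactly the elements of $\cX_0\cap(\Lambda\times\cV)$ which are conjugate to $T_0$ by a $\cC^1$-diffeomorphism $h$ with $\|\log\D h\|_\infty\le1$.

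Suppose first that $\Psi(\lambda,f)=0$, and let $u=u_f$. By Proposition~\ref{fixed}(ii) and \eqref{strong}, the function $f\circ\kappa_u$ is piecewise $\cC^{1+\alpha}$. So Theorem~\ref{linear}(c) shows that \eqref{system} holds. By Lemma~\ref{conjugacy}, $(\lambda,f)$ belongs to $\cX_0$ and represents $h_u\circ T_0\circ h_u^{-1}$. Moreover $\log\D h_u=u-\log\int e^u$, so
\begin{equation}\label{final}
\|\log\D h_u\|_{\cC^\alpha}\le2\|u_f\|_{\cC^\alpha}\le\min\big(1,\,C\|f\|_{\cC^2}\big).
\end{equation}

Conversely, suppose that $T=h\circ T_0\circ h^{-1}\in\cX_0$ has coordinates $(\lambda,f)\in\Lambda\times\cV$, and that $\|\log\D h\|_\infty\le1$. Put $u=\log\D h-\int\log\D h$, so that $h=h_u$ and $\|u\|_\infty\le2$. Lemma~\ref{conjugacy} gives \eqref{system}. By Theorem~\ref{linear}(b), $u=L_0(f\circ\kappa_u)\in\cB$ and $L_1(f\circ\kappa_u)=0$. By Proposition~\ref{fixed}(iii), $u=u_f$. Hence $\Psi(\lambda,f)=0$, and the claim is proved. We have also shown that $h$ satisfies \eqref{final}. Since $\|f\|_{\cC^2}\le C\|\log\D T\|_{\cC^2}$, this is the last assertion of the theorem.

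It remains to differentiate $\Psi$ at $(\lambda^0,0)$. For $f=0$ we have $u_f=0$ and $\kappa_{u_f}=\mathrm{Id}$. The function $f\circ\kappa_u$ is linear in $f$, so the derivative of $f\mapsto f\circ\kappa_{u_f}$ at $0$ is the inclusion $\cF\subset\cH$, and that of $f\mapsto u_f$ is $L_0$. Therefore
\[
\D\Psi(\lambda^0,0)(\dot\lambda,\dot f)=\Big(\dot\lambda-\Big(\int_{I_j}L_0\dot f\Big)_{1\le j\le d},\ L_1\dot f\Big).
\]
This map is onto, because $\dot\lambda$ ranges over $\R^d_0$ and $L_1$ is the identity on $\Gamma^+\subset\cF$. So $\Psi$ is a submersion on an open neighbourhood $\cW'$ of $(\lambda^0,0)$. Its zero set in $\cW'$ is a $\cC^1$-submanifold of $\Lambda\times\cF$ of codimension $(d-1)+g$. By the claim, this zero set is the set $\cK$ associated with $\cW=\cW'\cap\cX_0$. It lies in the smooth hypersurface \eqref{hyper}, and is therefore a $\cC^1$-submanifold of $\cX_0$ of codimension $(d-1)+(g-1)$. \qed

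\begin{remark}
Exponential convergence of renormalisation on $\cK$, which is a step of the proof in \cite{Gh}, is here a consequence. If $T=h\circ T_0\circ h^{-1}\in\cK$, its rescaled first return map to $[0,h(\tau^n))$ is $h_n\circ T_0\circ h_n^{-1}$, where $h_n(x)=h(\tau^nx)/h(\tau^n)$. By \eqref{final} and the mean value theorem, $\|\log\D h_n\|_\infty\le\tau^{\alpha n}$.
\end{remark}

\end{document}
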